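\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{From binary digits to cutoff: a short proof of the mixing hierarchy
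for the phase-randomized quantum baker walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alternating the quantum baker map with independent uniform diagonal phases
produces a random walk on $\U(N)$, $N=2^k$.  Sepehri proved that this walk
matches the first two Haar moments after order $\log N$ steps, whereas its full
law needs between order $N/\log N$ and order $N$ steps.  We give short,
self-contained proofs of all these results.  The main simplification concerns
the second moment.  Two copies evolve as independent classical particles, up
to an exchange term that is concentrated on a few values of their separation.
Each step spreads the separation over one more binary digit, so the exchange
term decays geometrically.  This needs no representation theory, Fourier
recursion, or polynomial certificate.  It also shows that the $2$-design
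distance has a cutoff at time $\log_2N$ with a bounded window, which answers a
question of Sepehri.
\end{abstract}

\section{Introduction}

The baker map mixes the unit square by shifting binary digits.  Balazs and
Voros \cite{BV} turned it into a unitary matrix, and Schack and Caves \cite{SC}
probed the resulting quantum dynamics by inserting a random diagonal
perturbation after each iteration.  The product of the perturbed propagators
is a random walk on the unitary group.

Sepehri \cite{Sep} analyzed this walk when the perturbing phases are
independent and uniform.  He found two time scales: low moments reach their
Haar values on the Ehrenfest scale $\log N$, and the law itself does so only
near the Heisenberg scale $N$.  The hardest part of his work, and the only
earlier proof of it that we know, is the bound on the second moment
\cite[Sections 6--10 and Appendix B]{Sep}.  It splits the two-copy channel
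into four blocks, removes two by a real gauge, and reduces the others to
explicit cosine recursions.  A weighted norm is then shown to contract, by
passing to a continuum limit and certifying the positivity of a polynomial of
degree fourteen.  We replace this analysis by a parity count.  We also shorten
the remaining arguments, so that the whole hierarchy is proved here without
using any result of \cite{Sep}.

The model is as follows.  Let $N=2^k$ with $k\ge1$, put $M=N/2$, and write
$(F_N)_{xy}=N^{-1/2}e^{-2\pi ixy/N}$.  Given a deterministic $X_0\in\U(N)$, set
\[
 B=F_N^*\begin{pmatrix}F_M&0\\0&F_M\end{pmatrix},
 \qquad X_t=D_tBX_{t-1}\quad(t\ge1),
\]
where the $D_t$ are diagonal and all their diagonal entries are independent
and uniform on the unit circle.

\subsection{Main results}

Let $\nu_t$ be the law of $X_t$ and $H$ the Haar probability measure.  We write
$W_{p,d}$ for the Wasserstein distance of order $p$ with respect to a metric
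$d$, which will be either $d_F(U,V)=\|U-V\|_{\HS}$ or $\rho=N^{-1/2}d_F$.
All statements are uniform in $X_0$.  The three theorems below contain
Theorems 1.1--1.3 of \cite{Sep}.

\begin{theorem}[Upper bound for the full law]\label{thm:upper}
For all dyadic $N$ and all $t\ge0$,
\[
 W_{2,\rho}(\nu_t,H)\le\pi\,2^{-\frac12\lfloor t/(4N+1)\rfloor}.
\]
\end{theorem}

\begin{theorem}[Lower bounds for the full law]\label{thm:lower}
If $t=o(N/\log N)$, then $W_{p,\rho}(\nu_t,H)\to\sqrt2$ for $p=1,2$.  If
$t<N$, then $\|\nu_t-H\|_{\mathrm{TV}}=1$.  For each $\varepsilon>0$ there is
$N_\varepsilon$ such that $W_{p,d_F}(\nu_t,H)\ge\varepsilon$ for $p=1,2$
whenever $N\ge N_\varepsilon$ and $t\le N/32$.
\end{theorem}

For the moments, define the $m$-copy twirl of a measure $\mu$, and the design
distance of the walk, by
\[
 \cG^{(m)}_\mu(A)=\int U^{\otimes m}A(U^*)^{\otimes m}\,d\mu(U),
 \qquad
 \delta_m(t)=\|\cG^{(m)}_{\nu_t}-\cG^{(m)}_H\|_\diamond .
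\]
Here $\|\Psi\|_\diamond=\sup\|(\Psi\otimes\id_d)(A)\|_1$, the supremum being
over all $d$ and all $A$ of trace norm $\|A\|_1=1$.  This norm is
submultiplicative and equals one on twirls, so $\delta_m(t)\le2$.  The law
$\nu_t$ is an exact $m$-design when $\delta_m(t)=0$.

\begin{theorem}[Moments and cutoff]\label{thm:design}
The following hold for all dyadic $N$.
\begin{enumerate}
\item[(i)] The law $\nu_t$ is an exact $1$-design if and only if $t\ge k+1$.
\item[(ii)] For $0\le s<k$,
\[
 \delta_2(k-s)\ge\delta_1(k-s)\ge
 \max\Bigl\{\prod_{j>s}(1-2^{-j}),\ 2-7\cdot2^{-s/3}\Bigr\}.
\]
In particular both distances are at least $c_*=\prod_{j\ge1}(1-2^{-j})>0$ at
all times $1,\dots,k$.
\item[(iii)] There are absolute constants $C<\infty$ and $\lambda<1$ such that
\[
 \delta_2(k+1+s)\le C\lambda^s\qquad(s\ge0).
\]
\end{enumerate}
\end{theorem}

Part (iii) implies the bound proved in \cite{Sep}, namely that
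$\delta_2(t)\le\varepsilon$ once $t\ge C'\log N+C''\log(1/\varepsilon)$, for
absolute $C',C''$.  It says more.  Together with (ii), it shows that for each
fixed $\varepsilon\in(0,2)$ the distance $\delta_2$ falls below $\varepsilon$
at time $\log_2N+O_\varepsilon(1)$.  The leading constant and the existence of
a cutoff were left open in \cite[Section 11]{Sep}.

\subsection{Proof mechanisms and organization}

The squared moduli of the entries of $B$ define a chain $Y\mapsto2Y+Z$ on
$\Z_N$, as observed in \cite{Sep}.  It is of the type studied by Chung,
Diaconis, and Graham \cite{CDG}.  The noise $Z$ is odd with probability $1/2$,
so each step makes one more binary digit uniform.  Section~\ref{sec:chain}
records this fact and its consequence for collisions.

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.  Cancelling the
diagonal of a tangent vector by a phase shift, and recognizing a killed pair
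of particles in what remains, are ideas of \cite{Sep}, building on Oliveira's
coupling for Kac's walk \cite{Oli}.  We apply the shift along a whole curve at
once, in the spirit of the horizontal diffusions of Arnaudon, Coulibaly, and
Thalmaier \cite{ACT}.  The coupling is then exact, and neither a Taylor
expansion nor a local-to-global theorem is needed.

Sections~\ref{sec:lower} and \ref{sec:first} streamline arguments of
\cite{Sep}.  The first combines a net for the support with column-by-column
exposure of a Haar matrix; see also \cite{Oli,Sep2}.  The second follows one
Fourier coefficient of the classical chain.

Sections~\ref{sec:two} and \ref{sec:proof} contain the new argument.  The
two-copy phase average is usually treated in symmetric and antisymmetric
coordinates, as in \cite{NHMW,Sep}.  We use the identity and the swap instead.
One step then becomes the motion of two independent particles plus an exchange
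term.  Per step, the largest mass of a dyadic residue class of separations is
multiplied by at most $1/2$ under the independent motion and $1/4$ under the
exchange term.  Since $1/2+1/4<1$, the separation spreads out and the exchange
term dies off.  The last $k$ steps are thus nearly those of independent
particles, which mix exactly.

\section{The unistochastic chain}\label{sec:chain}

Indices lie in $\Z_N$, and $|z|$ is the circular distance from $z$ to $0$.  Put
$P(a,x)=|B_{xa}|^2$.  For $a=a_0+hM$ with $0\le a_0<M$ and $h\in\{0,1\}$,
multiplying the Fourier matrices gives
$B_{xa}=(-1)^{hx}(NM)^{-1/2}\sum_{u=0}^{M-1}e^{2\pi iu(x-2a)/N}$.  Hence
\[
 P(a,x)=q(x-2a),\qquad
 q(z)=\frac1{NM}\Bigl|\sum_{u=0}^{M-1}e^{2\pi iuz/N}\Bigr|^2 .
\]
Summing the geometric series, we find that $q$ is a symmetric probability
distribution with
\begin{equation}\label{eq:q}
 q(0)=\frac12,\qquad q(z)=0\quad(z\ne0\text{ even}),\qquad
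 q(z)=\frac{2}{N^2\sin^2(\pi z/N)}\le\frac1{2|z|^2}\quad(z\text{ odd}).
\end{equation}
Throughout, $Z,Z',Z_1,Z_2,\dots$ are independent with law $q$.  Each is odd
with probability $1/2$.  Expanding the square in $q$ and counting the pairs
$0\le u,v<M$ with $v-u=r$ gives
\begin{equation}\label{eq:tent}
 \E e^{2\pi irZ/N}=1-r/M\qquad(0\le r\le M).
\end{equation}
The chain with kernel $P$ is $Y_t=2Y_{t-1}+Z_t$.

\begin{lemma}[One digit per step]\label{lem:digits}
For every starting point and every $t\le k$, the variable $Y_t$ is uniform
modulo $2^t$.  In particular, all entries of $P^t$ equal $1/N$ for $t\ge k$.
\end{lemma}

\begin{proof}
If $Y_{t-1}$ is uniform modulo $2^{t-1}$, then $2Y_{t-1}$ is uniform on the
even classes modulo $2^t$.  Given $Z_t$, the sum $Y_t$ is therefore uniform on
the classes with the parity of $Z_t$, and that parity is fair.
\end{proof}

\begin{lemma}[Collisions]\label{lem:collision}
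Let $\tau$ be the first meeting time of two independent $P$-chains.  For all
starting points and all integers $n\ge0$, $\Pp(\tau>4Nn)\le2^{-n}$.
\end{lemma}

\begin{proof}
Let $S$ count the times $t\in[0,2N+k-1]$ at which the chains agree.  By
Lemma~\ref{lem:digits}, they agree with probability at most $2^{-t}$ for $t<k$
and exactly $1/N$ for $t\ge k$.  Thus $2\le\E S\le4$ from every starting pair.
Since $2N+k-1\le4N$, the strong Markov property at $\tau$ gives
$2\le\E S\le4\,\Pp(\tau\le4N)$.  This is the case $n=1$, and the Markov
property gives the rest.
\end{proof}

\section{The Wasserstein upper bound}\label{sec:upper}

We join $X_0$ to a Haar matrix by a curve and run the walk from every point of
that curve.  For a matrix $A$, let $\Delta A$ be its diagonal part.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $V$ be Haar and independent of the phases, and let $\cF_t$ be generated by
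$V,D_1,\dots,D_t$.  Write $V=e^AX_0$, where $A$ is skew-Hermitian with spectrum
in $i(-\pi,\pi]$.  Then $\|A\|_{\HS}^2\le\pi^2N$.  Define smooth curves
$\gamma_t:[0,1]\to\U(N)$, with skew-Hermitian velocities
$R_t=\gamma_t'\gamma_t^*$, by $\gamma_0(s)=e^{sA}X_0$ and
\[
 \gamma_t(s)=\widetilde D_t(s)B\gamma_{t-1}(s),\qquad
 \widetilde D_t(s)=D_t\exp\Bigl(-\int_0^s\Delta\bigl(BR_{t-1}(u)B^*\bigr)\,du\Bigr).
\]
The exponential is an $\cF_{t-1}$-measurable diagonal unitary.  For each fixed
$s$, the matrix $\widetilde D_t(s)$ thus has the law of $D_t$ and is independent
of $\cF_{t-1}$.  It follows that $\gamma_t(0)=X_t$ and that $\gamma_t(1)$ is
Haar.  Differentiating in $s$ gives the exact identity
\begin{equation}\label{eq:velocity}
 R_t=\widetilde D_t\bigl(BR_{t-1}B^*-\Delta(BR_{t-1}B^*)\bigr)\widetilde D_t^*.
\end{equation}

Fix $s$ and $t\ge1$, and let $\zeta_a$ be the diagonal entries of
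$\widetilde D_t(s)$.  By \eqref{eq:velocity}, $R_t$ has zero diagonal and
$(R_t)_{ab}=\zeta_a\overline{\zeta_b}\,c_{ab}$ with $c_{ab}$ measurable for
$\cF_{t-1}$.  The variables $\zeta_a\overline{\zeta_b}$, $a\ne b$, are
orthonormal.  Applying \eqref{eq:velocity} once more, we get
\[
 \E|(R_{t+1})_{xy}|^2
 =\one_{x\ne y}\sum_{a\ne b}P(a,x)P(b,y)\,\E|(R_t)_{ab}|^2 .
\]
This is the forward equation for two independent $P$-chains killed on meeting.
Since $\|R_1\|_{\HS}\le\|A\|_{\HS}$, Lemma~\ref{lem:collision} yields
\[
 \E\|R_t\|_{\HS}^2\le\pi^2N\max_{a\ne b}\Pp_{a,b}(\tau>t-1)
 \le\pi^2N\,2^{-\lfloor t/(4N+1)\rfloor}.
\]
The final bound also holds for $t=0$, as $R_0=A$.  To finish, take expectations
in $\|\gamma_t(1)-\gamma_t(0)\|_{\HS}^2\le\int_0^1\|R_t(s)\|_{\HS}^2\,ds$ and
divide by $N$.
\end{proof}

\section{Lower bounds for the full law}\label{sec:lower}

A single small-ball estimate serves for both metrics.

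\begin{lemma}[Small balls]\label{lem:ball}
Let $0<R<\sqrt2$ and $b=1-R^2/2$.  Every $\rho$-ball of radius $R$ has Haar
measure at most $2^N(1-b^2)^{N^2/8}$.
\end{lemma}

\begin{proof}
By invariance, center the ball at $I$.  If $\rho(I,V)\le R$, then
$\operatorname{Re}\Tr V\ge bN$, so $\sum_{j\in S}|V_{jj}|\ge bM$ for one of the
two halves $S$ of the index set.  The arithmetic--geometric mean and
Cauchy--Schwarz inequalities then give
\begin{equation}\label{eq:half}
 \prod_{j\in S}(1-|V_{jj}|^2)\le(1-b^2)^M .
\end{equation}
For Haar $V$, reveal the columns in $S$ one at a time.  Each is conditionally
uniform on the unit sphere of a complex subspace of dimension $d\ge M+1$.  The
squared modulus of a coordinate on that sphere exceeds $x\in[0,1]$ with
probability $(1-x)^{d-1}\le(1-x)^M$.  Projecting the $j$th basis vector onto
the subspace, we see that the conditional tail of $|V_{jj}|^2$ obeys the same
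bound.  Hence $(1-|V_{jj}|^2)^M$ conditionally dominates a uniform variable on
$[0,1]$, and $(1-|V_{jj}|^2)^{-M/2}$ has conditional mean at most $2$.  By
Markov's inequality, \eqref{eq:half} has probability at most
$2^M(1-b^2)^{M^2/2}$.  Sum over the two halves and use $M+1\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $t<N$, the law $\nu_t$ is carried by a smooth image of a torus of dimension
$Nt<N^2=\dim\U(N)$.  Such an image is Haar-null, which proves the claim on
total variation.

Now let $t\le N$, and round each of the $Nt$ phase angles to the nearest
multiple of $2\pi/N^2$.  This moves $X_t$ by at most $\pi t/N^2\le\pi/N$ in
operator norm, hence also in $\rho$.  The rounded product takes at most
$N^{2Nt}$ values.  Under any coupling of $X_t$ with a Haar matrix $V$, the
event $\rho(X_t,V)\le R-\pi/N$ puts $V$ within distance $R$ of one of these
values.  For $\pi/N<R<\sqrt2$, Lemma~\ref{lem:ball} therefore gives
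\[
 W_{1,\rho}(\nu_t,H)\ge(R-\pi/N)(1-\eta),\qquad
 \eta=N^{2Nt}\,2^N(1-b^2)^{N^2/8}.
\]
If $R$ is fixed and $t=o(N/\log N)$, then $\eta\to0$.  Let $R\uparrow\sqrt2$
and note that $W_{1,\rho}\le W_{2,\rho}\le\sqrt2$; the last bound comes from
the independent coupling, because $\E V=0$.  If instead
$R=2\varepsilon/\sqrt N$ and $t\le N/32$, then $1-b^2\le R^2$ and
$\eta\le2^N(2\varepsilon)^{N^2/4}N^{-N^2/16}\to0$.  In that case
$W_{2,d_F}\ge W_{1,d_F}=\sqrt N\,W_{1,\rho}\ge2\varepsilon-o(1)$.
\end{proof}

\section{The one-copy twirl}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:design}(i) and (ii)]
One averaged step sends $A$ to $\Delta(BAB^*)$.  It preserves the trace, and it
sends $\diag(p)$ to $\diag(pP)$ for a row vector $p$.  The first step makes the
input diagonal, and by Lemma~\ref{lem:digits} the next $k$ steps turn it into
$(\Tr A)I/N=\cG_H^{(1)}(A)$.  Thus $\delta_1(t)=0$ for $t\ge k+1$.  Clearly
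$\delta_1(0)>0$, so (i) will follow from (ii).

Let $t=k-s\ge1$ and take $A=X_0^*B^*\proj0BX_0$.  Then
$\cG^{(1)}_{\nu_t}(A)=\diag(p)$, where $p$ is the law of
$Y=\sum_{j=0}^{t-2}2^jZ_{j+1}$.  Hence $\delta_1(t)\ge\sum_x|p(x)-1/N|$.  By
\eqref{eq:tent},
\[
 \E\cos(2\pi Y/N)=\prod_{j=0}^{t-2}(1-2^j/M)=\prod_{j=s+1}^{k-1}(1-2^{-j}).
\]
The cosine is bounded by one and has uniform mean zero, which gives the first
lower bound.  For the second, put $\eta=2^{-s/3}$.  The product is at least
$1-\eta^3$, and $1-\cos(2\pi x/N)\ge8(|x|/N)^2$, so
$\Pp(|Y|>\eta N)\le\eta/8$.  The set $\{|x|\le\eta N\}$ has uniform measure at
most $2\eta+1/N\le3\eta$.  Therefore $\sum_x|p(x)-1/N|\ge2-7\eta$.

Finally, $\cG_\mu^{(1)}$ is obtained from $\cG_\mu^{(2)}$ by tensoring the
input with $I/N$ and tracing out the second factor of the output.  Both
operations have diamond norm one, so $\delta_2\ge\delta_1$.
\end{proof}

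\section{The two-copy twirl and its exchange term}\label{sec:two}

Our aim is to compare the two-copy evolution with that of two independent
particles.  We first isolate the difference between them and then show that it
decays.

\subsection{Direct and exchange terms}

Let $\Sigma|ab\rangle=|ba\rangle$ be the swap on $\C^N\otimes\C^N$.  It commutes
with every $U\otimes U$.  Thus every two-copy twirl $\cG$ fixes $I$ and
$\Sigma$ and satisfies $\cG(A\Sigma)=\cG(A)\Sigma$.  Conjugation by
$D_1\otimes D_1$ multiplies $|xy\rangle\langle x'y'|$ by a phase whose mean is
zero unless $(x',y')$ is $(x,y)$ or $(y,x)$.  The phase average is therefore
\begin{equation}\label{eq:dephase}
 \cD(A)=\sum_{x,y}A_{xy,xy}\proj{xy}+\sum_{x\ne y}A_{xy,yx}\proj{xy}\Sigma,
\end{equation}
and one averaged step is $\Phi(A)=\cD\bigl(B^{\otimes2}A(B^*)^{\otimes2}\bigr)$.

For $f:\Z_N^2\to\C$, write $[f]=\sum_{a,b}f(a,b)\proj{ab}$ and
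$\|f\|_1=\sum_{a,b}|f(a,b)|$.  By \eqref{eq:dephase},
$\Phi([f])=[Kf]+[Lf]\Sigma$, where
\begin{align*}
 Kf(x,y)&=\sum_{a,b}q(x-2a)\,q(y-2b)\,f(a,b),\\
 Lf(x,y)&=\one_{x\ne y}\sum_{a,b}B_{xa}B_{yb}\overline{B_{ya}B_{xb}}\,f(a,b).
\end{align*}
The direct term $K$ moves two independent $P$-chains, and $L$ is the exchange
term.  On pairs of functions, normed by $\|(u,v)\|=\|u\|_1+\|v\|_1$, define
\[
 J(u,v)=[u]+[v]\Sigma,\quad
 \cK(u,v)=(Ku,Kv),\quad \cL(u,v)=(Lv,Lu),\quad \cT=\cK+\cL .
\]
Since $\Sigma^2=I$, we have
\begin{equation}\label{eq:intertwine}
 \Phi J=J\cT,\qquad \|J(u,v)\|_1\le\|(u,v)\|,\qquad \|\cK\|=1 .
\end{equation}

\subsection{Spreading of the separation}

We will use no cancellation in $L$.  Let $|L|$ be the operator whose kernel is
the modulus of that of $L$, namely
\begin{equation}\label{eq:absL}
 \one_{x\ne y}\sqrt{q(x-2a)\,q(y-2b)}\,\sqrt{q(y-2a)\,q(x-2b)} .
\end{equation}
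For $f\ge0$ and $0\le j\le k$, let
\[
 m_j(f)=\max_r\sum_{a-b\equiv r\ (\mathrm{mod}\ 2^j)}f(a,b).
\]
Thus $\|f\|_1=m_0(f)\ge m_1(f)\ge\dots\ge m_k(f)$, and $m_k(f)$ is the largest
mass on a single separation $a-b$.  The next lemma is the heart of the proof.

\begin{lemma}[Parity count]\label{lem:parity}
For $f\ge0$ and $1\le j<k$,
\[
 m_{j+1}(Kf)\le\tfrac12\,m_j(f),\qquad m_{j+1}(|L|f)\le\tfrac14\,m_j(f).
\]
\end{lemma}

\begin{proof}
Congruences are modulo $2^{j+1}$ unless another modulus is shown.  Fix $r$.
Given $Z$ and $Z'$, the condition $2(a-b)+Z-Z'\equiv r$ can hold only if
$Z-Z'$ has the parity of $r$, and it then determines $a-b$ modulo $2^j$.  So
for any event $\Omega$ depending on $(Z,Z')$,
\begin{equation}\label{eq:count}
 \sum_{a,b}f(a,b)\,\Pp\bigl(\Omega,\ 2(a-b)+Z-Z'\equiv r\bigr)
 \le m_j(f)\,\Pp\bigl(\Omega,\ Z-Z'\equiv r\ (\mathrm{mod}\ 2)\bigr).
\end{equation}
When $\Omega$ is the sure event, the left side is $\sum_{x-y\equiv r}Kf(x,y)$
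and the right side is $m_j(f)/2$.  This proves the first bound.

For the second, consider a nonzero entry \eqref{eq:absL} with $x-y\equiv r$.
By \eqref{eq:q}, if $x$ is even then $x=2a=2b$ in $\Z_N$, and likewise for $y$.
As $x\ne y$, they are not both even.

\emph{Suppose $r$ is even.}  Then $x$ and $y$ are both odd.  Bound
\eqref{eq:absL} by the average of $q(x-2a)q(y-2b)$ and $q(y-2a)q(x-2b)$.
Summed against $f$ over odd $x,y$ with $x-y\equiv r$, these two terms give the
left side of \eqref{eq:count}, for $r$ and for $-r$ respectively, with
$\Omega=\{Z,Z'\text{ odd}\}$.  Each is at most $m_j(f)/4$.

\emph{Suppose $r$ is odd.}  Then one of $x,y$ is even, so $2a=2b$.  Such pairs
have $a-b\equiv0\pmod{2^j}$, and so carry total mass at most $m_j(f)$.  For
each of them \eqref{eq:absL} equals $q(x-2a)q(y-2a)$, whose sum over
$x-y\equiv r$ is
\[
 \Pp(Z-Z'\equiv r)\le\Pp\bigl(Z-Z'\equiv r\ (\mathrm{mod}\ 4)\bigr)=\tfrac14 .
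\]
The equality holds because $Z-Z'$ is symmetric and is odd with probability
$1/2$.
\end{proof}

Once the separation is spread out, the exchange term is small.

\begin{lemma}[Size of the exchange term]\label{lem:exchange}
There is an absolute constant $C_0$ such that, for $f\ge0$,
\[
 \bigl\||L|f\bigr\|_1\le\min\{\|f\|_1,\ C_0\,m_k(f)\}.
\]
\end{lemma}

\begin{proof}
Put $g=\sqrt q$.  The sum of \eqref{eq:absL} over $x,y$ is at most
\[
 \Bigl(\sum_xg(x-2a)\,g(x-2b)\Bigr)^2=\bigl((g*g)(2a-2b)\bigr)^2 .
\]
This is at most one by Cauchy--Schwarz, which gives the first bound.  For the
second, group the pairs by $d=a-b$.  Young's inequality
$\|g*g\|_2\le\|g\|_{4/3}^2$ on $\Z_N$ and \eqref{eq:q} give
\[
 \sum_{d\in\Z_N}\bigl((g*g)(2d)\bigr)^2\le2\|g\|_{4/3}^4
 =2\Bigl(\sum_zq(z)^{2/3}\Bigr)^3
 \le2\Bigl(1+2\sum_{n\ge1}n^{-4/3}\Bigr)^3=:C_0 .\qedhere
\]
\end{proof}

\subsection{Comparison with independent particles}

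From now on $\theta=3/4$.

\begin{proposition}[The last $k$ steps]\label{prop:free}
There is an absolute constant $C_1$ such that
\[
 \|\cT^{k+s}-\cK^k\cT^s\|\le C_1\theta^{s/2}\qquad(0\le s\le k).
\]
\end{proposition}

\begin{proof}
Let $\Gamma=K+|L|$ and $f=|u|+|v|$.  By induction,
$(u_t,v_t)=\cT^t(u,v)$ satisfies $|u_t|+|v_t|\le\Gamma^tf$ pointwise.  For
$1\le t\le k$, Lemma~\ref{lem:parity} and the first bound of
Lemma~\ref{lem:exchange} give
\[
 m_k(\Gamma^tf)\le m_t(\Gamma^tf)\le\theta^{t-1}m_1(\Gamma f)
 \le2\theta^{t-1}\|f\|_1\le3\theta^t\|f\|_1 .
\]
The resulting bound is trivial for $t=0$.  By the second bound of
Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:decay}
 \|\cL\cT^t\|\le3C_0\theta^t\qquad(0\le t\le k).
\end{equation}
Now use the telescoping (Duhamel) identity
\begin{equation}\label{eq:duhamel}
 \cT^{s+n}-\cK^n\cT^s=\sum_{t=s}^{s+n-1}\cK^{s+n-1-t}\,\cL\cT^t .
\end{equation}
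With $s=0$ it shows that $\|\cT^n\|\le1+12C_0$ for $n\le k$.  For
$k\le t\le2k$ we have $\|\cL\cT^t\|\le\|\cL\cT^k\|\,\|\cT^{t-k}\|$, so
\eqref{eq:decay} extends to
\[
 \|\cL\cT^t\|\le3C_0(1+12C_0)\,\theta^{t/2}\qquad(0\le t\le2k).
\]
Insert this in \eqref{eq:duhamel} with $n=k$ and sum the geometric series.
\end{proof}

\section{Proof of the two-design bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}(iii)]
Write $\cH=\cG_H^{(2)}$.  Haar invariance gives $\Phi\cH=\cH\Phi=\cH^2=\cH$.
The starting point only precomposes the twirl with a unitary conjugation, which
$\cH$ absorbs.  Hence $\delta_2(t)=\|\Phi^t-\cH\|_\diamond$.  It follows that
$\delta_2$ is nonincreasing and that
$\delta_2(t+t')\le\delta_2(t)\delta_2(t')$.

\smallskip
\noindent\emph{Step 1: reduce to basis states.}
Let $\Psi=\Phi^t-\cH$ and $\kappa(t)=\max_{a,b}\|\Psi(\proj{ab})\|_1$.  The map
$\Phi^{t+1}-\cH=\Psi\Phi$ is $\Psi\cD$ preceded by a unitary conjugation.  For a
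matrix $A$ on $\C^N\otimes\C^N\otimes\C^d$ with $d\times d$ blocks
$A_{ab,a'b'}$, formula \eqref{eq:dephase} gives
\[
 (\Psi\cD\otimes\id_d)(A)=\sum_{a,b}\Psi(\proj{ab})\otimes A_{ab,ab}
 +\sum_{a\ne b}\Psi(\proj{ab})\Sigma\otimes A_{ab,ba}.
\]
The $A_{ab,ab}$ are diagonal blocks of $A$, and the $A_{ab,ba}$ are diagonal
blocks of $A(\Sigma\otimes I)$.  The trace norms of the diagonal blocks of a
matrix add up to at most its trace norm, because the block-diagonal part is an
average of unitary conjugates.  Therefore $\delta_2(t+1)\le2\kappa(t)$.

\smallskip
\noindent\emph{Step 2: use exact classical mixing.}
By Lemma~\ref{lem:digits}, $K^k$ maps every function to a constant.  So
$J\cK^k$ takes values in the span of $I$ and $\Sigma$, and
$(\id-\cH)J\cK^k=0$.  With \eqref{eq:intertwine}, this gives
\[
 (\Phi^{k+s}-\cH)J=(\id-\cH)J\cT^{k+s}
 =(\id-\cH)J\bigl(\cT^{k+s}-\cK^k\cT^s\bigr).
\]
Apply this to $(\one_{\{(a,b)\}},0)$, whose image under $J$ is $\proj{ab}$.
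Since $\id-\cH$ at most doubles the trace norm, Proposition~\ref{prop:free}
gives $\kappa(k+s)\le2C_1\theta^{s/2}$ for $s\le k$.  By Step 1,
\begin{equation}\label{eq:window}
 \delta_2(k+1+s)\le4C_1\theta^{s/2}\qquad(0\le s\le k).
\end{equation}

\smallskip
\noindent\emph{Step 3: iterate.}
Taking $s=k$ in \eqref{eq:window} shows that
$\delta_2(2k+1)\le\theta^{(2k+1)/5}$ once $k$ exceeds an absolute constant.
For $t\ge2k+1$, the complete blocks of length $2k+1$ fill at least half of the
time, so submultiplicativity gives $\delta_2(t)\le\theta^{t/10}$.  Together with
\eqref{eq:window}, this proves (iii) for all large $N$.  For each of the
finitely many other $N$, Theorem~\ref{thm:upper} implies $\delta_2(t)\to0$, and
submultiplicativity makes the convergence exponential.  Enlarging $C$ and
$\lambda$ covers these cases.
\end{proof}

\section{Discussion and open questions}

The proofs use $B$ only through its unitarity and the identity
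$|B_{xa}|^2=q(x-2a)$.  All three theorems thus hold for every unitary matrix
with these moduli.  For the two-copy bound, even the exact values of $q$ are
immaterial.  What enters is that $q$ is symmetric, has mass $1/2$ at zero and
none at the other even sites, and has $\sum_zq(z)^{2/3}$ bounded independently
of $N$.

Two questions remain.  The logarithmic gap between Theorems~\ref{thm:upper} and
\ref{thm:lower} is the same as in \cite{Sep}, and we do not know which end is
sharp.  It is also natural to ask whether every fixed moment mixes at time
$\log_2N+O(1)$.  With $m$ copies the swap is replaced by the symmetric group on
$m$ letters, and Lemma~\ref{lem:parity} would have to control several exchanges
at once.

\end{document}
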